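\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fro}{\mathfrak{o}}
\newcommand{\Frp}{\mathfrak{p}}
\newcommand{\Fra}{\mathfrak{a}}
\newcommand{\qf}[1]{\langle #1 \rangle}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem{Rmk}{Remark}

\title[Regular quadratic lattices of bounded rank]
{Regular quadratic lattices of bounded rank \\ over real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A positive definite quadratic lattice is regular if its values obey the local--global principle. For every $m$, we prove that only $O(X^{3/4+\varepsilon})$ real quadratic fields of discriminant at most $X$ admit a regular lattice of rank between $4$ and $m$. In particular these fields have density zero, which was known only under the generalized Riemann hypothesis together with a conjecture on class numbers.
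\end{abstract}

\maketitle

\section{Introduction}

Congruences and signs give necessary conditions for a number to be a value of a quadratic form. For a positive definite form these conditions are usually not sufficient, and it is an old problem to find out how many forms there are for which they do suffice.

Such forms were named \emph{regular} by Dickson \cite{Dickson}. Watson proved that over $\Z$ the regular ternary forms fall into finitely many similarity classes \cite{Watson53}, while Earnest showed that the regular quaternary forms do not \cite{Earnest}. Chan and Icaza extended Watson's theorem to each totally real number field \cite{CI}.

When the field varies, the first question is whether it has a regular lattice of a given rank at all. This has been studied mostly for \emph{universal} lattices, which represent all totally positive integers. Every totally real field has one \cite{HKK}. Kim found universal forms of rank $8$ over infinitely many real quadratic fields \cite{Kim}, and Kim, Kim and Park showed that $8$ cannot be lowered \cite{KKP}. Blomer and Kala proved that no fixed rank suffices for all real quadratic fields \cite{BK}. Later Kala, Yatsyna and \.Zmija proved that a fixed rank suffices only for a set of these fields of density zero \cite{KYZ}.

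The same question for regular lattices was taken up by Kala and Park \cite{KP}. They showed that a regular lattice of rank at least $4$ has a sublattice whose nonzero values are exactly the totally positive elements of some ideal. However, nothing is known about the class of this ideal, and the count in \cite{KYZ} applies only if the class contains an ideal of small norm. For this reason they assumed the generalized Riemann hypothesis, and also that for each $\delta>0$ almost all fields $\Q(\sqrt D)$ have narrow class number at most $D^\delta$. Under these two hypotheses they proved that the real quadratic fields with a regular lattice of rank between $4$ and $m$ have density zero. Their unconditional result is a finiteness theorem for fields of narrow class number one and ranks from $4$ to $7$.

In this article we remove both hypotheses and obtain a power saving which does not depend on the rank. The number of real quadratic fields of discriminant at most $X$ with a regular lattice of rank between $4$ and $m$ is
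\[
    O_{m,\varepsilon}(X^{3/4+\varepsilon}).
\]
The bound remains true if the lattice is allowed a bounded number of exceptions.

To treat all ideal classes at once, we forget the multiplication in the field and keep only a pair of quadratic forms over $\Z$ whose values fill a plane cone. We show that the slopes of such cones form a countable compact set which is stable under a continued fraction map. This forces the set to have box dimension at most $1/2$. We then count the integral binary forms with both slopes in this set.

\section{Preliminaries}

Our notation for lattices follows \cite{OM}. Let $F$ be a real quadratic field with ring of integers $\Fro$, discriminant $\Delta$, real embeddings $\sigma_1,\sigma_2$ and norm $\Nm$. For a fractional ideal $\Fra$, always assumed nonzero, $\Fra^+$ denotes the set of its totally positive elements.

Let $V$ be a totally positive definite quadratic space over $F$, with quadratic form $Q$ and bilinear form $B$, so that $Q(v)=B(v,v)$. A \emph{lattice} $L$ is a finitely generated $\Fro$-module which spans such a space, and its rank is $\dim V$. We impose no integrality condition and do not assume that $L$ is free. The localizations at a prime ideal $\Frp$ are written $V_\Frp$ and $L_\Frp$.

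A totally positive $\alpha\in F$ is an \emph{exception} of $L$ if $\alpha\in Q(L_\Frp)$ for all $\Frp$ but $\alpha\notin Q(L)$. The squares of units act on the exceptions, and we denote the number of orbits by $e(L)$. Thus $L$ is regular if and only if $e(L)=0$.

For a bounded set $E\subset\R$ and $r>0$, let $N(E,r)$ be the least number of sets of diameter at most $r$ which cover $E$.

\section{Watson transformation}

For regular lattices, the result of this section is due to Kala and Park \cite[Theorem 1.1]{KP}. It rests on Watson's transformations \cite{Watson62}, in the form given to them in \cite{CI}. We include a short proof, which also allows exceptions.

For a fractional ideal $\Fra$ of $F_\Frp$, put
\[
    K_\Frp(\Fra)=\{v\in L_\Frp \mid Q(v)\in\Fra\}.
\]
This set is stable under multiplication by $\Fro_\Frp$, but it need not be stable under addition.

\begin{Lem}\label{Lem:local}
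Let $L$ have rank at least $4$. For every $\Frp$ there is a fractional ideal $\Fra_\Frp$ such that $K_\Frp(\Fra_\Frp)$ is an $\Fro_\Frp$-module and $\Fra_\Frp\subset Q(L_\Frp)$. For almost all $\Frp$ we may take $\Fra_\Frp=\Fro_\Frp$.
\end{Lem}

\begin{proof}
Almost all $\Frp$ are nondyadic with $L_\Frp$ unimodular. For these $Q(L_\Frp)=\Fro_\Frp$ \cite[92:1b]{OM}, which gives the last assertion.

Suppose that $V_\Frp$ is anisotropic. Since $\dim V\ge4$, we have $Q(V_\Frp)=F_\Frp$ \cite[\S63]{OM}. The set $M=\{v\in V_\Frp\mid Q(v)\in\Fro_\Frp\}$ is a lattice \cite[91:1]{OM}. Choose $j$ with $\Frp^jM\subset L_\Frp$. Then $K_\Frp(\Frp^{2j})=\Frp^jM$, and we may take $\Fra_\Frp=\Frp^{2j}$.

Suppose that $V_\Frp$ is isotropic. Choose isotropic vectors $u,u'\in L_\Frp$ with $B(u,u')\neq0$. If $K_\Frp(\Fra)$ is a module, then it contains $u+u'$, and so $2B(u,u')\in\Fra$. On the other hand $K_\Frp(\Fra)=L_\Frp$ for large $\Fra$. Hence there is a smallest $\Fra$ for which $K_\Frp(\Fra)$ is a module.

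Since $K_\Frp(\Frp\Fra)$ is not a module, it contains vectors $v,w$ whose sum it does not contain. This sum lies in $K_\Frp(\Fra)$, so $2B(v,w)=Q(v+w)-Q(v)-Q(w)$ generates $\Fra$. For $\alpha\in\Fra$, the polynomial
\[
    \frac{Q(v+tw)-\alpha}{2B(v,w)}\in\Fro_\Frp[t]
\]
reduces modulo $\Frp$ to a monic linear polynomial. By Hensel's lemma it has a root in $\Fro_\Frp$. Therefore $\Fra\subset Q(L_\Frp)$.
\end{proof}

\begin{Prop}\label{Prop:ideal}
Let $L$ be a lattice of rank $n\ge4$ with $e(L)\le k$. Then there are a fractional ideal $\Fra$ of $F$ and a lattice $M$ of rank at most $n+k$ such that
\[
    Q(M)=\Fra^+\cup\{0\}.
\]
\end{Prop}

\begin{proof}
Let $\Fra$ be the ideal with the local components $\Fra_\Frp$ of Lemma \ref{Lem:local}. The set
\[
    K=\{v\in L\mid Q(v)\in\Fra\}=\bigcap_\Frp\bigl(L\cap K_\Frp(\Fra_\Frp)\bigr)
\]
is a sublattice of $L$. Every $\alpha\in\Fra^+$ is represented by all the $L_\Frp$. So either $\alpha$ is an exception of $L$, or $\alpha\in Q(L)$ and then $\alpha\in Q(K)$. Let $\alpha_1,\dots,\alpha_j$, with $j\le k$, be representatives of the orbits of exceptions which lie in $\Fra$. Then $M=K\perp\qf{\alpha_1,\dots,\alpha_j}$ has the required values.
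\end{proof}

\section{Cones represented by pairs of quadratic forms}

In this section we restrict the possible shapes of the cone $\Fra^+$, without reference to any field. Fix a positive integer $R$ and put
\[
    \kappa=\frac1{2^R+2}.
\]
For $0\le\xi,\eta<1$, consider the cone
\[
    C(\xi,\eta)=\{(x,y)\in\R^2\mid \xi x+y\ge0,\ x+\eta y\ge0\}
\]
and its interior $C(\xi,\eta)^\circ$. We call the pair $(\xi,\eta)$ \emph{admissible} if there is a pair $q=(q_1,q_2)$ of quadratic forms in $R$ variables, with integer coefficients and possibly degenerate, such that
\begin{equation}\label{eq:adm}
    \Z^2\cap C(\xi,\eta)^\circ\ \subset\ q(\Z^R)\ \subset\ C(\xi,\eta).
\end{equation}
Let $\cP$ be the set of admissible pairs and let $E$ be its projection to the first coordinate. Interchanging $x$ and $y$ shows that $\cP$ is symmetric, so $\cP\subset E\times E$.

Suppose that $q$ takes its values in $C(\xi,\eta)$. Then $P_1=\xi q_1+q_2$ and $P_2=q_1+\eta q_2$ are positive semidefinite, and so is the integer-valued form
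\[
    S=q_1+q_2=\frac{(1-\eta)P_1+(1-\xi)P_2}{1-\xi\eta}.
\]
A zero of $S$ is a zero of $P_1$ and of $P_2$, and hence lies in the radical of both. Since $P_1$ and $P_2$ determine $q$, we have
\begin{equation}\label{eq:rad}
    S(u)=0\ \Longrightarrow\ q(v+u)=q(v)\ \text{ for all } v.
\end{equation}

The first lemma is a form of the count of short vectors used in \cite{KYZ}.

\begin{Lem}\label{Lem:kappa}
We have $E\subset[0,1-\kappa]$.
\end{Lem}

\begin{proof}
Suppose that \eqref{eq:adm} holds with $\xi>1-\kappa$. Then the points $(j+1,-j)$ with $1\le j\le2^R+1$ lie in $C(\xi,\eta)^\circ$. Choose a preimage in $\Z^R$ of each. Two of these preimages, $v$ and $w$, are congruent modulo $2$. Since $S(v)=S(w)=1$,
\[
    S\Bigl(\frac{v+w}2\Bigr)+S\Bigl(\frac{v-w}2\Bigr)=1.
\]
Both terms are nonnegative integers, so one of them vanishes. By \eqref{eq:rad} we get $q(v)=q(\pm w)=q(w)$, which is a contradiction.
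\end{proof}

On $C(\xi,\eta)$ the quantity $x+y$ is at least each of $0$, $(1-\xi)x$ and $(1-\eta)y$. Hence for an admissible pair
\begin{equation}\label{eq:size}
    \max(|x|,|y|)\le\kappa^{-1}(x+y)\quad\text{ for all }(x,y)\in C(\xi,\eta).
\end{equation}

The next lemma uses the principle behind escalation \cite{Bhargava}: vectors with prescribed values have only finitely many possible Gram matrices.

\begin{Lem}\label{Lem:compact}
The sets $\cP$ and $E$ are countable and compact.
\end{Lem}

\begin{proof}
It suffices to treat $\cP$. By \eqref{eq:adm}, $C(\xi,\eta)$ is the closed convex cone generated by $q(\Z^R)$. So $q$ determines $(\xi,\eta)$, and $\cP$ is countable.

Let $(\xi_n,\eta_n)\in\cP$ converge to $(\xi,\eta)$, and let $q^{(n)}$ and $S^{(n)}$ be the corresponding forms. By Lemma \ref{Lem:kappa} we have $\xi,\eta\le1-\kappa$. Enumerate the points of $\Z^2\cap C(\xi,\eta)^\circ$ as $z_1,z_2,\dots$. For fixed $i$ and all large $n$, the point $z_i$ lies in $C(\xi_n,\eta_n)^\circ$, so $z_i=q^{(n)}(v_i^{(n)})$ for some $v_i^{(n)}\in\Z^R$.

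Fix $j$. For large $n$, consider the pair of integral quadratic forms
\begin{equation}\label{eq:pull}
    (t_1,\dots,t_j)\longmapsto q^{(n)}\bigl(t_1v_1^{(n)}+\dots+t_jv_j^{(n)}\bigr).
\end{equation}
Its coefficients are bounded independently of $n$. This follows from \eqref{eq:size} and the inequality $S^{(n)}(v+w)\le2S^{(n)}(v)+2S^{(n)}(w)$. Passing to a diagonal subsequence, we may assume that for every $j$ the pair \eqref{eq:pull} is eventually independent of $n$.

These limits define a pair $q=(q_1,q_2)$ of integral quadratic forms on the free abelian group $G$ with basis $e_1,e_2,\dots$, and $q(e_i)=z_i$. Each value of $q$ lies in $C(\xi_n,\eta_n)$ for all large $n$, and hence in $C(\xi,\eta)$. Moreover, $S=q_1+q_2$ has rank at most $R$ on every finitely generated subgroup of $G$.

The zeros of $S$ form a subgroup $G_0$, and $q$ factors through $\overline G=G/G_0$ by \eqref{eq:rad}. The group $\overline G$ is torsion-free of rank at most $R$, and $S$ is positive definite and integer-valued on it. So $\overline G$ is a discrete subgroup of the Euclidean space $\overline G\otimes\R$, and therefore $\overline G\cong\Z^{R'}$ for some $R'\le R$. After adding $R-R'$ dummy variables, $q$ satisfies \eqref{eq:adm}. Thus $\cP$ is closed, and being bounded it is compact.
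\end{proof}

For $0<\xi<1$ put
\[
    d(\xi)=\lceil1/\xi\rceil,\qquad T\xi=d(\xi)-1/\xi.
\]
Thus $d(\xi)\ge2$ and $0\le T\xi<1$. The map $T$ is the shift of the minus continued fraction expansion, whose relation to plane cones is classical \cite{Hirzebruch}.

\begin{Lem}\label{Lem:shift}
The map $T$ sends $E\setminus\{0\}$ into $E$. The function $d$ is locally constant on $E\setminus\{0\}$, and so $T$ is continuous there.
\end{Lem}

\begin{proof}
Let $(\xi,\eta)\in\cP$ with $\xi>0$, and let $d=d(\xi)$. The unimodular substitution $(x,y)=(dx'+y',-x')$ gives
\[
    \xi x+y=\xi\bigl((T\xi)x'+y'\bigr),\qquad
    x+\eta y=(d-\eta)\Bigl(x'+\frac{y'}{d-\eta}\Bigr).
\]
Since $d-\eta>1$, the pair $(T\xi,1/(d-\eta))$ is admissible. Hence $T\xi\in E$.

The function $d$ is constant on each interval $[1/j,1/(j-1))$. If $\xi$ is slightly smaller than $1/j$, then $T\xi>1-\kappa$, so $\xi\notin E$ by Lemma \ref{Lem:kappa} and what we have just proved. Therefore $d$ is locally constant on $E\setminus\{0\}$.
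\end{proof}

A countable compact subset of $\R$ can have box dimension one. For $E$ this is ruled out by Lemma \ref{Lem:shift}. The exponent $1/2$ below comes from the points $1/j$, as it does for infinite iterated function systems \cite{MU}.

\begin{Prop}\label{Prop:cover}
Let $1/2<s\le1$. Then $N(E,r)=O_{R,s}(r^{-s})$ for $0<r\le1$.
\end{Prop}

\begin{proof}
Call $U\subset E$ a \emph{piece of ratio} $\rho$ if there is a map $\tau\colon U\to E$ with
\[
    |\xi-\xi'|\le\rho\,|\tau\xi-\tau\xi'|\quad\text{ for all }\xi,\xi'\in U.
\]
Taking preimages under $\tau$ gives $N(U,r)\le N(E,r/\rho)$. If $\xi,\xi'\in E\setminus\{0\}$ and $d(\xi)=d(\xi')=j$, then
\begin{equation}\label{eq:expand}
    |\xi-\xi'|=\xi\xi'\,|T\xi-T\xi'|,\qquad
    \xi\xi'\le\min\bigl((1-\kappa)^2,\,(j-1)^{-2}\bigr).
\end{equation}

Enumerate $E$ as $x_1,x_2,\dots$. We attach to each $x_i$ an open neighborhood $U_i$ in $E$ and some pieces contained in it.

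\smallskip
\noindent\textbf{Case I.} The orbit of $x_i$ under $T$ never reaches $0$.

Choose $n$ with $(1-\kappa)^{2ns}\le2^{-i-1}$. By Lemma \ref{Lem:shift} there is a neighborhood $U_i$ on which the functions $d,\,d\circ T,\dots,d\circ T^{n-1}$ are defined and constant. By \eqref{eq:expand}, $U_i$ itself is a piece of ratio $(1-\kappa)^{2n}$, with $\tau=T^n$.

\smallskip
\noindent\textbf{Case II.} We have $T^nx_i=0$ for some $n\ge0$.

Since $2s>1$, we can choose an integer $J\ge2$ with $\sum_{j>J}(j-1)^{-2s}\le2^{-i-1}$. Take a neighborhood $U_i$ on which $d,\dots,d\circ T^{n-1}$ are defined and constant, and on which $T^n<1/J$. By \eqref{eq:expand}, $T^n$ does not decrease distances on $U_i$. For $j>J$, the set
\[
    U_{i,j}=\{\xi\in U_i\mid T^n\xi\neq0,\ d(T^n\xi)=j\}
\]
is a piece of ratio $(j-1)^{-2}$, with $\tau=T^{n+1}$.

Given $r$, remove from $U_i$ all the pieces $U_{i,j}$ of ratio greater than $r$. The remaining set is mapped by $T^n$ into $[0,r^{1/2}]$. So it is covered by at most $2r^{-1/2}$ sets of diameter at most $r$.

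\smallskip
By Lemma \ref{Lem:compact}, finitely many of the $U_i$, say $t$ of them, cover $E$. Let $(\rho_\nu)$ be the family of the ratios of all pieces attached to these $t$ sets. By construction
\[
    \sum_\nu\rho_\nu^{\,s}\le\frac12,
\]
and in particular $\rho_\nu\le1/2$ for every $\nu$. In Case I, a piece of ratio at most $r$ has diameter at most $r$. Hence for $0<r\le1$
\begin{equation}\label{eq:rec}
    N(E,r)\le2t\,r^{-1/2}+\sum_{\rho_\nu>r}N(E,r/\rho_\nu).
\end{equation}

We show by induction on $l$ that $N(E,r)\le4t\,r^{-s}$ for $2^{-l}<r\le1$. For $l=1$ the sum in \eqref{eq:rec} is empty. If $r>2^{-l-1}$ and $\rho_\nu>r$, then $2^{-l}<r/\rho_\nu<1$. So the induction hypothesis and \eqref{eq:rec} give
\[
    N(E,r)\le2t\,r^{-s}+4t\,r^{-s}\sum_\nu\rho_\nu^{\,s}\le4t\,r^{-s}.\qedhere
\]
\end{proof}

\section{The number of fields with a regular lattice}

In this section we count the binary forms whose slopes lie in $E$, and then the fields. We keep $R$, $\kappa$ and $E$ as above. For $H\ge1/\kappa$, let $\cF(H)$ be the set of primitive integral forms $f=ax^2+bxy+cy^2$ with $0<b\le H$ which can be written as
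\begin{equation}\label{eq:form}
    f=g\,(\xi x+y)(x+\eta y),\qquad g>0,\quad \xi,\eta\in E.
\end{equation}
We fix one such expression for each $f$. Since $b=g(1+\xi\eta)$, we have $g\le H$.

Bounding the number of closed geodesics in a thin set by their spacing is the method of Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV}. In our setting the spacing is of order $H^{-2}$. This gives only $O(H^{4s})$ forms, which is more than the number of all discriminants up to $H^2$.

We use instead rectangles of area about $H^{-3}$, the scale of the simplex lemma \cite{KTV}. Such a rectangle may contain many forms. But each form is alone in a rectangle of this area whose shape is suitably chosen.

\begin{Lem}\label{Lem:isolate}
Let $f\in\cF(H)$ be as in \eqref{eq:form}. There are integral powers of two $r_1,r_2\le1$ with
\[
    r_1r_2\ge\frac{\kappa}{16H^3}
\]
and with the following property. If $h=g'(\xi'x+y)(x+\eta'y)$ belongs to $\cF(H)$ and
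\[
    |\xi'-\xi|\le r_1,\qquad|\eta'-\eta|\le r_2,
\]
then $h=f$.
\end{Lem}

\begin{proof}
Identify a form $h=a'x^2+b'xy+c'y^2$ with the vector $(a',b',c')$, and define
\[
    \ell(h)=\bigl(h(1,-\xi),\,h(-\eta,1)\bigr)
    =(a'-b'\xi+c'\xi^2,\ a'\eta^2-b'\eta+c').
\]
The linear map $h\mapsto(\ell(h),b')$ has determinant $\pm(1-\xi^2\eta^2)$ and sends $f$ to $(0,0,b)$. Since $f$ is part of a basis of $\Z^3$, the kernel of $\ell$ on $\Z^3$ is $\Z f$, and $\Gamma=\ell(\Z^3)$ is a lattice in $\R^2$ of covolume
\[
    A=\frac{1-\xi^2\eta^2}{b},\qquad\text{so that}\qquad\frac\kappa b\le A\le\frac1b.
\]

Let $w=(w_1,w_2)$ be a nonzero vector of $\Gamma$ of least maximum norm $\mu$. Minkowski's theorem gives $\mu^2\le A$. To bound $\mu$ from below, write $w=\ell(h)$ with $h\in\Z^3$. Then $h-(b'/b)f=(a'',0,c'')$ is a nonzero vector with entries in $b^{-1}\Z$, and
\[
    w=(a''+c''\xi^2,\ a''\eta^2+c'').
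\]
As $\xi^2,\eta^2\le1-\kappa$, we get $\mu\ge\kappa\max(|a''|,|c''|)\ge\kappa/b$.

By symmetry we may assume that $|w_1|=\mu$. Put $u_1=\mu/2$ and $u_2=A/(2\mu)$. If $z\in\Gamma$ satisfies $|z_1|<u_1$ and $|z_2|<u_2$, then
\[
    |w_1z_2-w_2z_1|<\frac A2+\frac{\mu^2}2\le A.
\]
This determinant is an integral multiple of $A$, so it vanishes. Hence $z=\lambda w$ with $|\lambda|<1/2$, and $z=0$ by the choice of $w$.

We have $u_1u_2=A/4\ge\kappa/(4H)$ and $u_1,u_2\le1/(2\kappa)\le H$. Let $r_i$ be the power of two with
\[
    \frac{u_i}{2H}\le r_i<\frac{u_i}{H}.
\]
Then $r_1$ and $r_2$ satisfy the required inequalities. For $h$ as in the statement,
\[
    \ell(h)=g'\cdot\bigl((\xi'-\xi)(1-\xi\eta'),\ (\eta'-\eta)(1-\xi'\eta)\bigr).
\]
Its $i$th coordinate has absolute value at most $Hr_i<u_i$. Hence $\ell(h)=0$ and $h\in\Z f$. Both forms are primitive with positive middle coefficient, so $h=f$.
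\end{proof}

\begin{Prop}\label{Prop:count}
Let $1/2<s\le1$. Then $\#\cF(H)=O_{R,s}\bigl(H^{3s}(\log H)^2\bigr)$.
\end{Prop}

\begin{proof}
Assign to each $f\in\cF(H)$ a pair $(r_1,r_2)$ as in Lemma \ref{Lem:isolate}. Both numbers are powers of two between $\kappa/(16H^3)$ and $1$, so there are $O((\log H)^2)$ possible pairs.

Fix one pair. For $i=1,2$, cover $E$ by $N(E,r_i)$ sets of diameter at most $r_i$. The products of these sets cover $E\times E$. By Lemma \ref{Lem:isolate}, each product contains the point $(\xi,\eta)$ of at most one form to which this pair is assigned. By Proposition \ref{Prop:cover}, the number of such forms is at most
\[
    N(E,r_1)\,N(E,r_2)=O_{R,s}\bigl((r_1r_2)^{-s}\bigr)=O_{R,s}(H^{3s}).\qedhere
\]
\end{proof}

\begin{Thm}
Let $m\ge4$ and $k\ge0$ be integers, and let $\varepsilon>0$. The number of real quadratic fields of discriminant at most $X$ which admit a positive definite lattice $L$ of rank between $4$ and $m$ with $e(L)\le k$ is
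\[
    O_{m,k,\varepsilon}(X^{3/4+\varepsilon}).
\]
In particular, the real quadratic fields which admit a regular lattice of rank between $4$ and $m$ have density zero.
\end{Thm}

\begin{proof}
Take $R=2(m+k)$. Let $F$ be one of the fields to be counted, and let $\Fra$ and $M$ be given by Proposition \ref{Prop:ideal}.

Choose $\alpha\in\Fra^+$ of least trace. It is a primitive vector of the $\Z$-module $\Fra$, so $\Fra=\Z\alpha+\Z\beta$ for some $\beta$. The number $\theta=\beta/\alpha$ is irrational. Replacing $\beta$ by $\pm\beta+j\alpha$ with $j\in\Z$, we may assume that
\[
    \sigma_1(\theta)<\sigma_2(\theta),\qquad 0<\sigma_1(\theta)<1.
\]
Then $\beta\in\Fra^+$. We must have $\sigma_2(\theta)>1$, since otherwise $\beta$ would have smaller trace than $\alpha$. So the numbers
\[
    \xi=1/\sigma_2(\theta),\qquad\eta=\sigma_1(\theta)
\]
lie between $0$ and $1$. For integers $x$ and $y$, the element $x\alpha+y\beta=\alpha(x+y\theta)$ is totally positive if and only if $(x,y)\in C(\xi,\eta)^\circ$.

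As a $\Z$-module, $M$ is free of rank at most $R$. Write $Q(v)=q_1(v)\alpha+q_2(v)\beta$ for $v\in M$. Then $q_1$ and $q_2$ are quadratic forms with integer coefficients, and the equality $Q(M)=\Fra^+\cup\{0\}$ gives \eqref{eq:adm}. Hence $(\xi,\eta)$ is admissible, and $\xi,\eta\in E$.

The norm form
\[
    f(x,y)=\frac{\Nm(x\alpha+y\beta)}{\Nm\Fra}=g\,(\xi x+y)(x+\eta y),\qquad
    g=\frac{\Nm\alpha}{\xi\Nm\Fra},
\]
is a primitive integral form of discriminant $\Delta$. Thus $\sqrt\Delta=g(1-\xi\eta)\ge\kappa g$, and the middle coefficient of $f$ is
\[
    g(1+\xi\eta)\le2\kappa^{-1}\sqrt X.
\]
Therefore $f\in\cF(2\kappa^{-1}\sqrt X)$. Since $f$ determines $F$, Proposition \ref{Prop:count} bounds the number of fields by $O_{R,s}(X^{3s/2}(\log X)^2)$. Taking $s$ close to $1/2$ proves the first assertion. The second follows, because the number of all real quadratic fields of discriminant at most $X$ is asymptotic to a positive multiple of $X$.
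\end{proof}

\begin{Rmk}
For $m\ge8$ the exponent $3/4$ cannot be replaced by any number smaller than $1/2$. Indeed, $\Q(\sqrt{n^2-1})$ has a universal form of rank $8$ whenever $n^2-1$ is squarefree \cite{Kim}, and this holds for a positive proportion of the integers $n$. We do not know the true exponent. The implied constant in the theorem is not explicit, because Proposition \ref{Prop:cover} uses compactness.
\end{Rmk}

\begin{Rmk}
A positive definite Hermitian lattice of rank $n$ over a quartic CM field is a quadratic lattice of rank $2n$ over the real quadratic subfield, with the same local and global values. So for each $n\ge2$, only $O_{n,\varepsilon}(X^{3/4+\varepsilon})$ real quadratic fields of discriminant at most $X$ have a quadratic CM extension which admits a regular Hermitian lattice of rank $n$.
\end{Rmk}

\end{document}
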